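\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}

\title[Generalized discrete Markov spectra via parallel lines]{Generalized discrete Markov spectra\\ via parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be the $i$-th entry of a positive integer solution of
\[
x^2+y^2+z^2+k_1yz+k_2zx+k_3xy=Kxyz,\qquad K=3+k_1+k_2+k_3.
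\]
Gyoda proved that $\sqrt{(Kn-k_i)^2-4}/n$ is the Lagrange constant of an explicit quadratic irrational and the Markov constant of the associated form. We give a short proof, for all nonnegative integer parameters and with the same continued fractions. The maximum in Perron's formula is located by comparing the words of two parallel lines lexicographically, and it is evaluated by moving a segment across one half-integer point. Snake graphs, fence posets and the generalized Markov distance are not needed. The same comparison shows that lines of irrational slope give the value $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}
The \emph{Lagrange constant} of an irrational number $\alpha$ and the \emph{Markov constant} of a real binary quadratic form $Q$ of discriminant $D>0$ are
\[
\mathcal L(\alpha)=\limsup_{q\to\infty}\frac1{q\|q\alpha\|},\qquad
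\mathcal M(Q)=\sup_{(x,y)\in\ZZ^2\setminus\{0\}}\frac{\sqrt D}{|Q(x,y)|},
\]
where $\|\cdot\|$ is the distance to $\ZZ$. Their sets of values are the Lagrange spectrum $\mathcal L$ and the Markov spectrum $\mathcal M$. By Markov's theorem, the part of either spectrum below $3$ consists of the numbers $\sqrt{9n^2-4}/n$, where $n$ occurs in a positive integer solution of $x^2+y^2+z^2=3xyz$; see \cite{Aig,CF}.

Throughout, we fix $k_1,k_2,k_3\in\ZZ_{\ge0}$ and put
\[
K=3+k_1+k_2+k_3,\qquad \Delta(n,i)=(Kn-k_i)^2-4.
\]
Gyoda and Matsushita \cite{GMat} introduced the \emph{generalized Markov (GM) equation}
\begin{equation}\label{eq:GM}
x^2+y^2+z^2+k_1yz+k_2zx+k_3xy=Kxyz
\end{equation}
and showed that its positive integer solutions form a tree, as in the classical case. Gyoda \cite{Gyo} then found that these solutions also produce elements of both spectra. The resulting sets, the \emph{generalized discrete Markov spectra}, are studied further in \cite{GyoGL}.

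\subsection{Main Results}
Our purpose is to give a simple proof of the main theorem of \cite{Gyo}, which is Theorem~1.2 there and, in its explicit form, Theorem~6.1.

\begin{theorem}[Theorem \ref{thm:main}, Corollary \ref{cor:main}]\label{thm:intro}
Suppose that $n$ is the $i$-th entry of a positive integer solution of \eqref{eq:GM}. Then some quadratic irrational $\alpha\in\QQ(\sqrt{\Delta(n,i)})$, with conjugate $\alpha'$, satisfies
\[
\mathcal L(\alpha)=\mathcal M\bigl((x-\alpha y)(x-\alpha'y)\bigr)=\frac{\sqrt{\Delta(n,i)}}{n}.
\]
Thus all these numbers belong to $\mathcal L\cap\mathcal M$.
\end{theorem}

As in \cite{Gyo}, the period $s(t)$ of the continued fraction of $\alpha$ is read from a line of rational slope $t$ in a triangulated plane. Two things must be proved.

The first is that the maximum in Perron's formula occurs at the start of the period. In \cite{Gyo}, each cyclic shift of the period is converted into an arc between lattice points by a table of endpoint modifications. One then applies a theorem, extending work of Banaian \cite{Ban}, that straight arcs minimize the number of perfect matchings of the associated snake graph. We replace all of this by Lemma~\ref{lem:slide}. Perron's quantity is a sum of two continued fractions, and sliding the line toward a lattice point cannot decrease either of them.

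The second is that the matrix of the period has lower-left entry $n$ and trace $Kn-k_i$. In \cite{Gyo}, this rests on formulas for generalized Cohn matrices from \cite{GMar,GMS}, on characteristic numbers, and on continuant identities, with separate arguments for $t<1$ and $t>1$. We obtain it from Lemma~\ref{lem:split}: the word of a fraction and the concatenation of the words of its Farey parents differ in at most one block.

The later self-contained account \cite{GyoBook} also reaches the theorem through the generalized Markov distance and generalized Cohn matrices, using fence posets. The present proof quotes only the classical theorems of Perron and Galois on continued fractions and the basic properties of the Farey tree. It also gives the boundary value theorem \cite[Theorem~1.6]{Gyo} directly, without approximation by rational slopes.

\begin{theorem}[Theorem \ref{thm:irr}]
The continued fractions and quadratic forms read from a line of positive irrational slope that misses $\frac12\ZZ^2$ have Lagrange constant and Markov constant $K$.
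\end{theorem}

Several ingredients come from earlier work. The sign rules, the sequences $s(t)$ and their half-turn symmetry are those of \cite{Gyo}, where the identity $UJU^{\mathsf T}=(\det U)J$ is also applied to this symmetry. Our relation \eqref{eq:cohn} is the recursion that defines generalized Cohn matrices in \cite{GMar,Gyo}, extending Cohn's construction \cite{Cohn}; here it is derived from the sign rules. Another description of these matrices by words is given in \cite{GyoWords}. Lemma~\ref{lem:split} is an analogue of the standard factorization of Christoffel words, which is applied to Markov triples in \cite{Reu09}. For the coding of continued fractions by two letters, see \cite{Ser}. Finally, it is well known that Sturmian words of a given slope are ordered lexicographically by their intercepts (see \cite[Chapter~2]{Lot} and \cite{AG}), and lexicographic comparison is a standard tool in the classical Markov theory \cite{Bom,Reu}. The point of Lemma~\ref{lem:slide} is that this monotonicity holds for the weighted sign rules, in both directions at once.

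\subsection{Organization}
Section~\ref{sec:prelim} fixes notation for continued fractions and for the solutions of \eqref{eq:GM}. Section~\ref{sec:words} defines the words of lines and computes their matrices. Section~\ref{sec:spectra} compares parallel lines and proves both theorems.

\section{Continued Fractions and Generalized Markov Numbers}\label{sec:prelim}
This section contains known material, in the form in which we use it.

\subsection{Perron's Formula and Words}
For a sequence $\mathbf a=(a_j)_{j\in\ZZ}$ of positive integers, put
\[
\alpha_j=[a_j;a_{j+1},\dots],\qquad
\beta_j=-[0;a_{j-1},a_{j-2},\dots],\qquad
\ell_j(\mathbf a)=\alpha_j-\beta_j.
\]

\begin{theorem}[Perron; see {\cite[Chapter~1]{CF}}]\label{thm:perron}
For every $m\in\ZZ$,
\[
\mathcal L(\alpha_m)=\limsup_{j\to+\infty}\ell_j(\mathbf a),\qquad
\mathcal M\bigl((x-\alpha_my)(x-\beta_my)\bigr)=\sup_{j\in\ZZ}\ell_j(\mathbf a).
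\]
\end{theorem}

We use words in the two letters
\[
R=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
L=\begin{bmatrix}1&0\\1&1\end{bmatrix},
\]
and denote a finite word and its matrix product by the same symbol. The transpose $U^{\mathsf T}$ is obtained by reversing $U$ and exchanging the two letters. A \emph{run} is a maximal block of equal letters. All runs in this paper are finite.

Let $S=(a_1,\dots,a_{2m})$ be a sequence of positive integers, and let ${}^\infty S^\infty$ be its periodic extension. The \emph{matrix of $S$} is $C=R^{a_1}L^{a_2}\cdots R^{a_{2m-1}}L^{a_{2m}}$. Since $R^aL^b$ acts by $z\mapsto a+1/(b+1/z)$, the matrix $C$ fixes $[S^\infty]:=\alpha_1$. By Galois' theorem on purely periodic continued fractions, the conjugate of $\alpha_1$ is $\beta_1$. So these are the two roots of $C_{21}z^2+(C_{22}-C_{11})z-C_{12}$, and
\begin{equation}\label{eq:periodic}
[S^\infty]\in\QQ\bigl(\sqrt{(\tr C)^2-4}\bigr),\qquad
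\ell_1({}^\infty S^\infty)=\frac{\sqrt{(\tr C)^2-4}}{C_{21}}.
\end{equation}

For a one-sided infinite word $w=R^{a_0}L^{a_1}R^{a_2}\cdots$, where only $a_0$ may be zero, set $[w]=[a_0;a_1,a_2,\dots]$. Exchanging the letters replaces $[w]$ by $1/[w]$, and
\[
[Rw]=[w]+1>1,\qquad [Lw]=\frac{[w]}{1+[w]}<1.
\]
Both expressions increase with $[w]$. Hence \emph{$[w]$ is increasing for the lexicographic order with $L<R$.}

If a bi-infinite word has run lengths $\mathbf a$, we call $\ell_j(\mathbf a)$ the \emph{value} of its $j$-th run. Values are unchanged when the word is reversed or its letters are exchanged. Cut the word inside a run of $R$'s, or at either end of that run, and let $w^+$ and $w^-$ be the words read forward and backward from the cut. Directly from the definitions,
\begin{equation}\label{eq:value}
\text{the value of the run is }[w^+]+[w^-].
\end{equation}

\subsection{The Generalized Markov Tree}
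To a reduced fraction $t=p/q\in[0,\infty]$ we attach the vector $\vt=(q,p)$. The mediant $\oplus$ corresponds to addition of vectors. The \emph{Farey tree} has root $(\frac01,\frac11,\frac10)$, and the children of $(r,t,s)$ are $(r,r\oplus t,t)$ and $(t,t\oplus s,s)$. At every vertex, $\vt=\vr+\vs$ and $\det(\vr,\vs)=1$. Each positive rational is the middle entry of exactly one vertex \cite[Section~3.2]{Aig}.

Fix $\sigma\in\mathfrak S_3$ and write
\[
h=k_{\sigma(1)},\qquad d=k_{\sigma(2)},\qquad v=k_{\sigma(3)},
\]
so that $K=3+h+d+v$. Each fraction $t$ receives a number $n_t$, a position $i_t$ and a parameter $\kappa_t=k_{i_t}$. At $\frac01,\frac11,\frac10$ the pairs $(n_t,i_t)$ are $(1,\sigma(1))$, $(d+2,\sigma(2))$, $(1,\sigma(3))$, and below a vertex $(r,t,s)$ we set
\begin{equation}\label{eq:tree}
\begin{aligned}
n_{r\oplus t}&=(n_r^2+\kappa_sn_rn_t+n_t^2)/n_s,&\qquad i_{r\oplus t}&=i_s,\\
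n_{t\oplus s}&=(n_t^2+\kappa_rn_tn_s+n_s^2)/n_r,& i_{t\oplus s}&=i_r.
\end{aligned}
\end{equation}
Placed in their positions, the three numbers at the root solve \eqref{eq:GM}. Each step in \eqref{eq:tree} is a \emph{mutation}: it regards \eqref{eq:GM} as a quadratic in one variable and passes to the other root. Using the sum of the roots instead of their product, we get
\begin{equation}\label{eq:vieta}
\begin{aligned}
n_{r\oplus t}&=(Kn_r-\kappa_r)n_t-n_s-\kappa_tn_r,\\
n_{t\oplus s}&=(Kn_s-\kappa_s)n_t-n_r-\kappa_tn_s.
\end{aligned}
\end{equation}

The next lemma is the descent of \cite{GMat}. We include the proof for completeness.

\begin{lemma}\label{lem:descent}
If $n$ is the $i$-th entry of a positive integer solution of \eqref{eq:GM}, then $(n,i)=(n_t,i_t)$ for some $\sigma$ and $t$.
\end{lemma}

\begin{proof}
For the solution $(1,1,1)$, take $t=\frac01$ and $\sigma(1)=i$. Any other solution has a mutation that lowers its largest entry. To see this, permute variables and parameters together so that $x\le y\le z$, and let $f$ be the monic quadratic given by \eqref{eq:GM} in the third variable. Its second root $z'$ is a positive integer by Vieta's formulas. If $y=1$, then $f(1)=0$, so $z'=1<z$. If $y>1$, then
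\[
f(y)=x^2+(2+k_1)y^2+(k_2+k_3)xy-Kxy^2<0,
\]
so $z'<y<z$.

Thus a chain of mutations leads from $(1,1,1)$ to the given solution. A shortest chain never changes the same position twice in a row. If $\sigma(2)$ is the first position changed, the chain passes through the root and then descends the tree.
\end{proof}

\section{Sign Words and Their Matrices}\label{sec:words}
This section recalls the sequences $s(t)$ and determines the two matrix quantities that enter \eqref{eq:periodic}.

\subsection{Sign Rules}
The \emph{grid lines} $x=m$, $y=m$ and $x+y=m$, for $m\in\ZZ$, triangulate the plane. Give horizontal, diagonal and vertical edges the weights $h$, $d$ and $v$. The vertices and the midpoints of edges together form $\frac12\ZZ^2$, and we call them \emph{marked points}. A line is \emph{regular} if it contains no marked point. Lines of slope in $[0,\infty]$ are oriented so that $x+y$ increases.

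\begin{definition}
The \emph{word} of an oriented line or polygonal path avoiding the marked points is formed by writing, in the order of passage,
\begin{itemize}
\item for each triangle, $R$ or $L$ according as the vertex shared by the two crossed sides is on the right or on the left of the path;
\item for each edge of weight $k$, the block $R^k$ or $L^k$ according as the path crosses the right or the left half of the edge.
\end{itemize}
\end{definition}

These are the triangle-crossing and edge-crossing rules of \cite{Gyo}, with $R$ for $-$ and $L$ for $+$. Integer translations preserve words. A half-turn about a marked point, followed by reversal of the orientation, reverses the word and exchanges its letters. Along a regular line of positive slope, the two triangles adjacent to a crossed horizontal or vertical edge give different letters, so all runs are finite.

For a given slope and $\eps>0$, let $l_\eps$ be the line of that slope through the point $P=(-\eps,\eps)$. If the slope is in $(0,\infty)$ and $\eps$ is small, then $l_\eps$ crosses in turn the three edges joining the origin to $(-1,0)$, $(-1,1)$ and $(0,1)$; see Figure~\ref{fig}. These edges and the four triangles adjacent to them give
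\begin{equation}\label{eq:central}
L\cdot R^h\cdot R\cdot R^d\cdot R\cdot R^v\cdot L=LR^{K-1}L.
\end{equation}
We call this $R^{K-1}$ the \emph{central run} of $l_\eps$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8,baseline=0pt]
\draw[gray] (1,0)--(0,1)--(-1,1)--(-1,0)--(0,-1)--(1,-1)--cycle;
\draw[gray] (-1,0)--(1,0) (0,-1)--(0,1) (-1,1)--(1,-1);
\fill (0,0) circle (0.03);
\foreach \p in {(-0.5,0),(-0.5,0.5),(0,0.5)} \draw[fill=white] \p circle (0.025);
\draw[red,thick,->] (-1,-0.53)--(0.75,0.87) node[right] {$l_\eps$};
\fill[red] (-0.15,0.15) circle (0.025);
\node at (-0.14,0.33) {\small $P$};
\node at (-0.1,-0.13) {\small $0$};
\node at (-0.78,0.12) {\small $h$};
\node at (-0.6,0.78) {\small $d$};
\node at (0.1,0.72) {\small $v$};
\end{tikzpicture}
\hspace{14mm}
\begin{tikzpicture}[scale=1.8,baseline=18mm]
\fill[red!12] (-0.06,0.06)--(1.94,1.06)--(2.94,2.06)--cycle;
\draw[gray] (0,0) grid (3,2);
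\draw[gray] (0,1)--(1,0) (0,2)--(2,0) (1,2)--(3,0) (2,2)--(3,1)
 (0,0)--(-0.2,0.2) (3,2)--(2.8,2.2);
\draw[red,thick] (-0.06,0.06)--(2.94,2.06);
\draw[blue,thick,dashed] (-0.06,0.06)--(1.94,1.06)--(2.94,2.06);
\draw[fill=white] (1.5,1) circle (0.03);
\node[left] at (-0.08,0.02) {\small $P$};
\node at (2.38,0.88) {\small $P+\vr$};
\node[right] at (2.96,2.14) {\small $P+\vt$};
\end{tikzpicture}
\caption{Left: the central run. Right: the two paths of Lemma~\ref{lem:split} for $t=\frac23$, enclosing the marked point $\vt/2$.}\label{fig}
\end{figure}

For a reduced fraction $t=p/q\in[0,\infty]$, let $W_t$ be the word of the segment from $P$ to $P+\vt$. Both endpoints lie on diagonal edges; we count the first of these edges and not the last. The function $qy-px$ takes values in $\frac12\ZZ$ at marked points and equals $(p+q)\eps$ on $l_\eps$. So for $(p+q)\eps<\frac12$ the line $l_\eps$ is regular and $W_t$ does not depend on $\eps$. For instance,
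\begin{equation}\label{eq:root}
W_{0/1}=R^{d+v+1}L,\qquad W_{1/1}=R^{d+v+1}L^{d+2}R^{h+1},\qquad W_{1/0}=R^dLR^{h+1}.
\end{equation}

\begin{definition}
For $0<t<\infty$, let $s(t)$ be the sequence of run lengths of the word of $l_\eps$ from the start of the central run to the start of its translate by $\vt$. Also set $s(\frac01)=(1+d+v,1)$ and $s(\frac10)=(1+h+d,1)$.
\end{definition}

This is the \emph{generalized strongly admissible sequence} of \cite[Section~4]{Gyo}; the piece of $l_\eps$ just described is the left push-off $\overline{L_t}$ used there. Its word is $W_t$ with the final $R^{h+1}$ moved to the front. It begins with $R$ and ends with $L$, so $s(t)$ has even length. For every $t\in[0,\infty]$, including the endpoints by \eqref{eq:root}, the matrix of $s(t)$ is therefore conjugate to $W_t$ by a power of $R$. In particular, \emph{the matrix of $s(t)$ has the same trace and the same lower-left entry as $W_t$.}

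\subsection{Traces and Lower-Left Entries}

\begin{theorem}\label{thm:matrix}
For every reduced fraction $t\in[0,\infty]$,
\[
(W_t)_{21}=n_t,\qquad \tr W_t=Kn_t-\kappa_t.
\]
\end{theorem}

The geometry needed for this is contained in one lemma.

\begin{lemma}\label{lem:split}
For each vertex $(r,t,s)$ of the Farey tree there is a word $U$ such that
\[
W_t=XL^{\kappa_t}Y,\qquad W_rW_s=XR^{\kappa_t}Y,
\]
where $X=R^{d+v+1}LU$ and $Y=U^{\mathsf T}LR^{h+1}$.
\end{lemma}

\begin{proof}
Since $\vt$ is primitive, the only marked point on the open segment from $0$ to $\vt$ is $\vt/2$. It is the midpoint of an edge $e$ whose weight depends only on $\vt$ modulo $2$. This weight is $\kappa_t$. Indeed, that holds for the three fractions at the root, and it propagates by \eqref{eq:tree} because $\vr+\vt\equiv\vs$ and $\vt+\vs\equiv\vr$ modulo $2$.

By \eqref{eq:central}, the word $W_t$ begins with $R^{d+v+1}L$ and ends with $LR^{h+1}$. For small $\eps$, the letters in between are those of the segment from $0$ to $\vt$, from its first edge crossing to its last, with $e$ crossed in its left half. The half-turn about $\vt/2$ reverses this segment. So these letters form a word $UL^{\kappa_t}U^{\mathsf T}$, which proves the first formula.

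The word $W_rW_s$ belongs to the broken path from $P$ through $P+\vr$ to $P+\vt$. Let $T$ be the closed triangle with these three vertices. We have $P=-a\vr+b\vs$, where $a=\det(\vs,P)$ and $b=\det(\vr,P)$ are positive multiples of $\eps$. Hence
\[
T=\{\xi\vr+\eta\vs\mid 0\le\eta-b\le\xi+a\le1\}.
\]
The marked points are those with $\xi,\eta\in\frac12\ZZ$. For such a point of $T$ and small $\eps$, the inequalities force $\frac12\le\eta\le\xi\le\frac12$. Thus $T$ contains just one marked point, the interior point $\vt/2$.

The functions $x$, $y$ and $x+y$ are monotone along both the straight and the broken path. So, apart from its endpoints, each path meets exactly the grid lines separating $P$ from $P+\vt$, once each. Such a line cuts $T$ in a chord joining the two crossing points. Since $T$ contains no lattice point, these chords are disjoint and each lies within one edge. The two paths therefore cross the same edges in the same order, and in the same halves except at $e$. There the broken path takes the right half, which proves the second formula.
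\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Put $c_t=(W_t)_{21}$ and $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. For every integer $k$ and every $U\in SL(2,\ZZ)$,
\[
L^k-R^k=kJ,\qquad \tr(JL^k)=-k,\qquad UJU^{\mathsf T}=J,\qquad LJL=-R.
\]
In the notation of Lemma~\ref{lem:split}, the last two identities give $XJY=-R^K$. Subtracting the two formulas of the lemma, we obtain
\begin{equation}\label{eq:cohn}
W_t=W_rW_s-\kappa_tR^K.
\end{equation}
Also $R^{-K}W_t=Y^{-1}JL^{\kappa_t}Y$ has trace $-\kappa_t$, that is,
\begin{equation}\label{eq:trace}
\tr W_t=Kc_t-\kappa_t.
\end{equation}
By \eqref{eq:root}, formula \eqref{eq:trace} holds for $\frac01$ and $\frac10$ too, and $c_t=n_t$ for the three fractions at the root.

Applying \eqref{eq:cohn} twice gives
\[
W_{r\oplus t}=W_r^2W_s-\kappa_tW_rR^K-\kappa_sR^K,\qquad
W_{t\oplus s}=W_rW_s^2-\kappa_tR^KW_s-\kappa_rR^K.
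\]
Substitute $W^2=(\tr W)W-I$ for the squares and take lower-left entries. Since $(W_rW_s)_{21}=c_t$ by \eqref{eq:cohn}, we find
\[
c_{r\oplus t}=(\tr W_r)c_t-c_s-\kappa_tc_r,\qquad
c_{t\oplus s}=(\tr W_s)c_t-c_r-\kappa_tc_s.
\]
By \eqref{eq:trace}, this is the recursion \eqref{eq:vieta}. Hence $c_t=n_t$ for all $t$.
\end{proof}

\begin{example}
Let $(h,d,v)=(1,2,0)$ and $(r,t,s)=(\frac12,\frac23,\frac11)$, so that $K=6$ and $\kappa_t=1$. Then $W_r=R^3LR^3L^4R^2$, $W_s=R^3L^4R^2$ and $U=R^3L^4$. The two words of Lemma~\ref{lem:split} are
\[
W_t=R^3LR^3L^4\cdot L\cdot R^4L^4R^2,\qquad
W_rW_s=R^3LR^3L^4\cdot R\cdot R^4L^4R^2.
\]
Thus $s(t)=(5,1,3,5,4,4)$. Its matrix has lower-left entry $n_t=373$ and trace $6\cdot373-1$.
\end{example}

\section{Generalized Discrete Markov Spectra}\label{sec:spectra}
This section shows that no run has a larger value than the central one, and deduces the theorems of the introduction.

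\subsection{The Main Theorem and Its Proof}
Let $\sigma^*$ be $\sigma$ with the values at $1$ and $3$ exchanged, and let $s^*(t)$ be the sequence defined using $\sigma^*$.

\begin{theorem}\label{thm:main}
Let $t\in[0,\infty]$ be a reduced fraction, and let $S$ be either $s(t)$ or $s^*(1/t)$. Then
\[
\sup_{j\in\ZZ}\ell_j({}^\infty S^\infty)=\ell_1({}^\infty S^\infty)=\frac{\sqrt{\Delta(n_t,i_t)}}{n_t}.
\]
\end{theorem}

The following lemma holds for rational and irrational slopes alike.

\begin{lemma}[Sliding]\label{lem:slide}
Fix a run in the word of a regular line $l$ of slope in $(0,\infty)$. If $\eps$ is sufficiently small and the parallel line $l_\eps$ is regular, then the value of this run is at most the value of the central run of $l_\eps$.
\end{lemma}

\begin{proof}
Applying a half-turn to $l$ if necessary, we may assume that the run consists of $R$'s. Cut the word at the end of the run. An edge block is a power of a single letter, so the cut lies immediately before or after the (possibly empty) block of some edge $e$. Translate $l$ so that the endpoint of $e$ on its right is the origin. Then $e$ is one of the three edges in \eqref{eq:central}, and for small $\eps$ the line $l_\eps$ crosses $e$ and lies to the right of $l$. Cut the word of $l_\eps$ on the same side of the block of $e$. By \eqref{eq:central}, this cut is inside the central run or at one of its ends.

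Follow the two lines away from the cuts, either both forward or both backward. In both cases, left and right refer to the original orientation. The lines pass through the same edges and triangles, and write the same letters, until one of the following occurs.
\begin{enumerate}
\item They cross different halves of an edge of positive weight. Then $l_\eps$ crosses the right half and $l$ the left half.
\item They reach a triangle through a common side and leave it through different sides. Then $l_\eps$ cuts off the right endpoint of the common side and $l$ cuts off the left endpoint.
\end{enumerate}
In either event, the next letter is $R$ for $l_\eps$ and $L$ for $l$. So the words $w^\pm$ of $l$ and $w^\pm_\eps$ of $l_\eps$, read from the cuts, satisfy $w^+\le w^+_\eps$ and $w^-\le w^-_\eps$ lexicographically. Hence
\[
[w^+]+[w^-]\le[w^+_\eps]+[w^-_\eps],
\]
which is the claim by \eqref{eq:value}.
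\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=s(t)$. The second equality follows from \eqref{eq:periodic} and Theorem~\ref{thm:matrix}. If $0<t<\infty$, then for all small $\eps$ the line $l_\eps$ of slope $t$ is regular, its run lengths are ${}^\infty S^\infty$, and its central run has value $\ell_1({}^\infty S^\infty)$. Lemma~\ref{lem:slide}, with $l$ one of these lines, gives the first equality. If $t=0$ or $\infty$, then $S=(a,1)$ with $a\ge1$, and \eqref{eq:periodic} applied to $(a,1)$ and $(1,a)$ gives $\ell_2=\ell_1/a\le\ell_1$.

The reflection $t\mapsto1/t$ of the Farey tree exchanges the two rules in \eqref{eq:tree}. So the pair attached to $1/t$ by $\sigma^*$ is again $(n_t,i_t)$, and the case $S=s^*(1/t)$ is the case just proved, applied to $\sigma^*$.
\end{proof}

\begin{corollary}\label{cor:main}
For every reduced fraction $t\in[0,\infty]$, the quadratic irrational $\alpha=[s(t)^\infty]$ lies in $\QQ(\sqrt{\Delta(n_t,i_t)})$ and satisfies
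\[
\mathcal L(\alpha)=\mathcal M\bigl((x-\alpha y)(x-\alpha'y)\bigr)=\frac{\sqrt{\Delta(n_t,i_t)}}{n_t}.
\]
Consequently, Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}
The field is given by \eqref{eq:periodic} and Theorem~\ref{thm:matrix}. We have $\alpha=\alpha_1$ and $\alpha'=\beta_1$, and the periodic sequence $(\ell_j)$ has upper limit equal to its supremum. So Theorems~\ref{thm:perron} and~\ref{thm:main} give both constants. By Lemma~\ref{lem:descent}, this covers every pair $(n,i)$ in Theorem~\ref{thm:intro}.
\end{proof}

\subsection{Irrational Slopes}

\begin{theorem}\label{thm:irr}
Let $\mathbf a$ be the sequence of run lengths of a regular line $l$ of positive irrational slope. Then, for every $m\in\ZZ$,
\[
\sup_{j\in\ZZ}\ell_j(\mathbf a)=\mathcal L(\alpha_m)=\mathcal M\bigl((x-\alpha_my)(x-\beta_my)\bigr)=K.
\]
\end{theorem}

\begin{proof}
Write $l$ as $y=\tau x+\theta$. The origin is the only marked point on $y=\tau x$. Let $w$ be the word of the ray $x>0$ of this line, starting at its first edge crossing, and let $\overline w$ be $w$ with the letters exchanged. By the half-turn about the origin, the opposite ray read backward gives $\overline w$. As $\eps\to0$, the words read outward from the two ends of the central run of $l_\eps$ therefore agree with $Lw$ and $L\overline w$ on longer and longer prefixes. So the value of the central run tends to
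\[
K-1+[Lw]+[L\overline w]=K-1+\frac{[w]}{1+[w]}+\frac1{1+[w]}=K.
\]
Here $\eps$ avoids the countably many values for which $l_\eps$ is not regular. By Lemma~\ref{lem:slide}, $\ell_j(\mathbf a)\le K$ for all $j$.

Since $\tau$ is irrational, the fractional part of $\tau N+\theta$ tends to $0$ along some sequence of integers $N\to+\infty$. It never vanishes, because $l$ is regular. For these $N$, the line $l$ is the translate by $(N,\lfloor\tau N+\theta\rfloor)$ of a line $l_\eps$, with $\eps\to0$. The translated central runs show that $\limsup_{j\to+\infty}\ell_j(\mathbf a)=K$. Now apply Theorem~\ref{thm:perron}.
\end{proof}

\end{document}
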